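# A Short Proof of the Dpl Characterization of Leafless Elementary Trapping Sets of Variable-Regular LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the theorem of Hashemi and Banihashemi that every leafless elementary trapping set (LETS) of a variable-regular low-density parity-check (LDPC) code is generated from a simple cycle by *dot*, *path* and *lollipop* (*dpl*) expansions. The original proof selects a largest proper sub-structure and determines the shape of the remainder case by case. Ours walks away from the current sub-structure and stops as soon as some unvisited node has two visited neighbors. That node has exactly two, and so completes a path or a lollipop with no extra edges. The proof is self-contained and covers every variable degree, girth and $(a,b)$ class. It allows any simple cycle of the LETS as the starting point, shows that the three expansions are exactly the indivisible ones, and produces the expansion sequence of a given LETS in linear time.

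## I. Introduction

The error floor of an iteratively decoded LDPC code is largely governed by small subgraphs of its Tanner graph, known as *trapping sets* [1]. For variable-regular codes, attention has centered on leafless elementary trapping sets (LETSs). These are usually enumerated by growing them from short cycles. Such a search is exhaustive only if the permitted growth steps reach every LETS.

Karimi and Banihashemi [2] showed that a trapping set of this kind grows to one of the next possible size through a single node, a path or a lollipop walk. In [3], they studied the structures that can be grown from a cycle one node at a time. Hashemi and Banihashemi [4, Theorem 1] then proved that dot, path and lollipop expansions of simple cycles generate all LETS structures. This *dpl characterization* has since been applied to irregular codes [5], non-elementary trapping sets [6], and quantum detector error models [7]. We are not aware of a proof of it other than that of [4].

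The characterization resembles Whitney's ear decomposition of 2-connected graphs [8]. It differs in two ways: the graph may have cut nodes and bridges, and every intermediate graph must be an *induced* subgraph. The second requirement causes the difficulty, since an added path or lollipop must bring no further edges with it. For 2-connected graphs, Verkama [9] recently obtained an induced ear decomposition by taking shortest ears and shortcutting any extra edge, using a lemma that he traces to Kriesell. That result does not cover LETSs with cut nodes.

In this paper, we prevent the extra edges from arising. We use the textbook walk that finds a cycle in a graph of minimum degree at least two, but we stop it when *any* unvisited node acquires a second visited neighbor. One step adds only one visited node, so no unvisited node can have three visited neighbors at that moment. This observation replaces the whole case analysis. Giving priority to nodes with several visited neighbors is not itself new. It is the idea of the maximum cardinality search of Tarjan and Yannakakis [10], and the greedy decomposition of [9] applies it between successive ears. Our contribution is the proof obtained by applying it after every node. No result from these papers is used.

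Section II fixes the notation and defines the expansions. Section III recalls the existing proof, for comparison only. Section IV contains the new proof, its consequences and the corresponding algorithm, and Section V concludes the paper.

## II. Preliminaries

### A. Definitions and Notations

All graphs are finite and have no loops or parallel edges. For a set $X$ of nodes of a graph $H$, we write $H[X]$ for the subgraph induced by $X$. A cycle is *simple* if it has no chord, and $s_k$ denotes the simple cycle of length $k$. A graph is *leafless* if it is nonempty and connected and all its degrees are at least two. A node set $X$ is called leafless if $H[X]$ is.

As in [4], we consider Tanner graphs with variable degree $d_{\mathrm v}$ and no 4-cycles. A set $\mathcal S$ of variable nodes is an *elementary trapping set* (ETS) if no check node has more than two neighbors in $\mathcal S$. It is in the $(a,b)$ *class* if $|\mathcal S|=a$ and exactly $b$ check nodes have one neighbor in $\mathcal S$. Its *normal graph* $H$ has node set $\mathcal S$, with an edge between two nodes whenever they share a check node. If $H$ has $e$ edges, then $b=ad_{\mathrm v}-2e$. The set $\mathcal S$ is a *LETS* if $H$ is leafless. A *LETS structure* is a LETS considered up to isomorphism of its normal graph.

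Every subset $X$ of an ETS $\mathcal S$ is again an ETS, and its normal graph is $H[X]$. The LETS sub-structures of $\mathcal S$ are therefore the leafless node sets of $H$. They lie in the same Tanner graph as $\mathcal S$, so all degree and girth constraints hold for them automatically. We can thus work entirely within $H$.

### B. Dot, Path and Lollipop Expansions

Let $X\subsetneq Y$ be nonempty node sets of $H$. Call the nodes of $Y\setminus X$, and the edges of $H[Y]$ that are not in $H[X]$, *new*. The three expansions of [4] are as follows.

The set $Y$ is a *dot expansion* $dot_m$ of $X$ if there is just one new node, and it has $m\ge2$ neighbors in $X$.

For the other two, suppose that there are $m\ge2$ new nodes $v_1,\dots,v_m$, and that the new edges are **exactly**

$$
v_0v_1,\quad v_1v_2,\quad\dots,\quad v_{m-1}v_m,\quad v_mu, \tag{1}
$$

where $v_0\in X$ and $u\in X\cup\{v_1,\dots,v_{m-2}\}$.

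- If $u\in X$, then $Y$ is a *path expansion* $pa_m$ of $X$. The path is closed if $u=v_0$, and open otherwise.
- If $u=v_j$ with $1\le j\le m-2$, then $Y$ is a *lollipop expansion* $lo^c_m$ of $X$. Its cycle has length $c=m-j+1\ge3$.

Below, "expansion" means one of these three. Each new node has degree at least two in $H[Y]$ and is joined to $X$ by a path in $H[Y]$. Hence an expansion of a leafless set is leafless. By $b=ad_{\mathrm v}-2e$, the expansion $dot_m$ takes the $(a,b)$ class to $(a+1,\,b+d_{\mathrm v}-2m)$, while $pa_m$ and $lo^c_m$ take it to $(a+m,\,b-2+m(d_{\mathrm v}-2))$.

We call $X$ *dot-free* if it has no dot expansion in $H$, that is, if every node outside $X$ has at most one neighbor in $X$.

## III. Existing Approach: Largest Sub-Structures

The proof in [4, Lemmas 2–4 and Proposition 5] follows the method of [2, Lemma 3]. It first isolates the structures that are neither simple cycles nor dot expansions of smaller ones. In such a structure, it chooses a largest proper LETS sub-structure and examines the remaining nodes.

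Maximality shows that these nodes number at least two, induce a connected graph, and each send at most one edge to the sub-structure. The case of two remaining nodes is handled separately. For more nodes, a comparison of shortest paths excludes three or more connecting edges. Two further arguments then show that the remainder has no cycle if there are two connecting edges, and exactly one cycle if there is one.

These steps are needed because the remainder is chosen first and its shape must be recovered afterwards. The proof below constructs the edge list (1) directly. It uses no extremal choice of sub-structure or path, and it treats paths and lollipops together.

## IV. Walk-Based Approach to the Dpl Characterization

### A. Exhaustiveness of the Three Expansions

**Proposition 1.** *In a leafless graph $H$, every nonempty proper subset $X$ of the nodes has a dot, path or lollipop expansion.*

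*Proof.* We may assume that $X$ is dot-free. Since $H$ is connected, it has an edge $v_0v_1$ with $v_0\in X$ and $v_1\notin X$. Write $X_0=X$ and $X_k=X\cup\{v_1,\dots,v_k\}$. Extend the walk $v_0,v_1$ by the following rule:

> While $X_k$ is dot-free, let $v_{k+1}$ be any neighbor of $v_k$ outside $X_k$.

For each $k\ge1$ that is reached, $X_{k-1}$ is dot-free, so

$$
v_{k-1}\text{ is the only neighbor of }v_k\text{ in }X_{k-1}. \tag{2}
$$

As $v_k$ has degree at least two, it has a neighbor outside $X_k$. The rule can thus always be carried out.

Since $H$ is finite, the walk stops at some $k\ge1$. Then a node $w\notin X_k$ has at least two neighbors in $X_k=X_{k-1}\cup\{v_k\}$. It has at most one in the dot-free set $X_{k-1}$. So it has exactly two, namely $v_k$ and some $u\in X_{k-1}$.

Together with (2), this shows that the new edges of $X_k\cup\{w\}$, relative to $X$, are exactly $v_0v_1,\dots,v_{k-1}v_k,\ v_kw,\ wu$. This is (1) with $m=k+1$ and $v_m=w$. ∎

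The characterization of [4, Theorem 1] follows, with a free choice of the starting point.

**Theorem 1.** *Let $\mathcal S$ be a LETS structure of a variable-regular Tanner graph, with any variable degree $d_{\mathrm v}$ and in any $(a,b)$ class. Then $\mathcal S$ is a simple cycle, or is generated from one by a sequence of dot, path and lollipop expansions in which every intermediate structure is a LETS. The sequence may be started from any simple cycle of $\mathcal S$, and more generally from any LETS sub-structure of $\mathcal S$.*

*Proof.* The normal graph $H$ of $\mathcal S$ has all degrees at least two, so it contains a cycle. A shortest cycle has no chord, so $H$ contains a simple cycle. Start from the nodes of any simple cycle, or from any other leafless set, and apply Proposition 1 as long as nodes remain. Each step gives a strictly larger leafless set, so the process ends at $\mathcal S$. ∎

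**Example 1.** Let $d_{\mathrm v}=3$. Let $H$ consist of a triangle $x_1x_2x_3$, a 4-cycle $y_1y_2y_3y_4$ with the chord $y_2y_4$, and the edge $x_1y_1$. This is a $(7,3)$ LETS structure.

Start from $X=\{x_1,x_2,x_3\}$. A walk that continued until it met itself could follow $x_1,y_1,y_2,y_3,y_4,y_1$. This is not an expansion, because of the edge $y_2y_4$. Our walk stops after $x_1,y_1,y_2$, since $y_4$ then has two visited neighbors. Adding $y_4$ completes an $lo^3_3$ expansion, in the $(6,4)$ class. The node $y_3$ is then added by $dot_2$.

**Remark 1.** Neither proof uses the variable degrees. Theorem 1 thus holds equally for the LETSs of irregular Tanner graphs without 4-cycles, the setting of [5].

### B. Minimal Characterizations

A step from a leafless set $X$ to a leafless set $Y\supsetneq X$ is *minimal* if no leafless set lies strictly between them. The necessity of the three expansions [4, Lemma 5] and its converse need no new construction.

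**Corollary 1.** *A step from $X$ to $Y$ is minimal if and only if it is a dot, path or lollipop expansion.*

*Proof.* Suppose the step is minimal. Proposition 1, applied to $H[Y]$, gives an expansion $Z$ of $X$ with $X\subsetneq Z\subseteq Y$. Since $Z$ is leafless, $Z=Y$.

Conversely, a dot expansion adds one node and so is minimal. Suppose the new edges are given by (1), and let $Z$ be leafless with $X\subsetneq Z\subseteq Y$. By connectivity, $Z$ contains a new node adjacent to $X$. After reversing the path if necessary, we may assume that it is $v_1$.

Every new node other than $u$ has degree two in $H[Y]$, so if it lies in $Z$, both of its neighbors do. For a path, this gives $Z=Y$. For a lollipop with $u=v_j$, it gives $v_1,\dots,v_j\in Z$. The node $v_j$ needs a second neighbor in $Z$, which is $v_{j+1}$ or $v_m$. The same rule then puts the whole cycle in $Z$, and again $Z=Y$. ∎

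The free choice of the starting cycle also determines how long the input cycles must be.

**Corollary 2.** *Let $\mathcal F$ be a finite nonempty family of LETS structures. The least $K$ such that every member of $\mathcal F$ is generated, by zero or more expansions, from some $s_k$ with $k\le K$ equals the largest girth among the normal graphs in $\mathcal F$.*

*Proof.* The starting cycle is a subgraph of the normal graph that it generates, so its length is at least the girth of that graph. By Theorem 1, a shortest cycle can be used. ∎

**Remark 2.** Corollary 2 places no bound on the $b$ values of the intermediate structures. Keeping these small is the purpose of the table-building algorithm of [4], whose optimality is the subject of a separate statement [4, Theorem 2]. We do not re-examine that algorithm. The structural facts used in its analysis are Corollary 1 and the class formulas of Section II-B.

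### C. Decomposition Algorithm and Its Complexity

Routine 1 restates the proof as a procedure for decomposing a given LETS. Each pass through its outer loop is one application of Proposition 1.

**Routine 1 (DplSequence).** The inputs are a leafless graph $H$ and a leafless node set $X$.

```
1: while X does not contain all nodes of H do
2:     if X is dot-free then
3:         choose v outside X with a neighbor in X; add v to X
4:         while X is dot-free do
5:             replace v by a neighbor of v outside X; add v to X
6:     choose w outside X with at least two neighbors in X; add w to X
7:     output the nodes added in this pass as one expansion
```

For each node outside $X$, store its number of neighbors in $X$. Keep the nodes with count one, and those with count at least two, in two doubly linked lists. The tests in Lines 2 and 4 and the choices in Lines 3 and 6 then take constant time. The adjacency list of a node is scanned once to update the counts when the node enters $X$, and at most once more in Line 5. For an $(a,b)$ LETS with $e$ edges, the running time is therefore $\mathcal O(a+e)=\mathcal O(ad_{\mathrm v})$.

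A starting cycle can be found within the same bound. Apply Proposition 1 to a set consisting of a single node. The result is a closed path or a lollipop whose edges are exactly those in (1), so its cycle is simple.

## V. Conclusion

We gave a short, self-contained proof of the dpl characterization of LETS structures. It rests on one fact: during a walk out of a dot-free set, the first time an unvisited node has more than one visited neighbor, it has exactly two. This fact yields the exhaustiveness of the three expansions for every variable degree, girth and class, their necessity in minimal characterizations, and a linear-time procedure for finding an expansion sequence.

## References

[1] T. Richardson, "Error floors of LDPC codes," in *Proc. 41st Allerton Conf. on Communication, Control, and Computing*, 2003.

[2] M. Karimi and A. H. Banihashemi, "An efficient algorithm for finding dominant trapping sets of LDPC codes," arXiv:1108.4478, 2011.

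[3] M. Karimi and A. H. Banihashemi, "On characterization of elementary trapping sets of variable-regular LDPC codes," arXiv:1308.1259, 2013.

[4] Y. Hashemi and A. H. Banihashemi, "New characterization and efficient exhaustive search algorithm for elementary trapping sets of variable-regular LDPC codes," arXiv:1510.04954, 2015.

[5] Y. Hashemi and A. H. Banihashemi, "Characterization and efficient exhaustive search algorithm for elementary trapping sets of irregular LDPC codes," arXiv:1611.10014, 2016.

[6] Y. Hashemi and A. H. Banihashemi, "Characterization and efficient search of non-elementary trapping sets of LDPC codes with applications to stopping sets," arXiv:1801.02028, 2018.

[7] M. Pacenti, N. Raveendran, and B. Vasić, "Trapping sets of detector error models," arXiv:2608.11516, 2026.

[8] H. Whitney, "Non-separable and planar graphs," *Trans. Amer. Math. Soc.*, vol. 34, pp. 339–362, 1932.

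[9] E. Verkama, "Permutation patterns and higher connectivity in inversion graphs," arXiv:2611.17237, 2026, Section 2.

[10] R. E. Tarjan and M. Yannakakis, "Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs," *SIAM J. Comput.*, vol. 13, no. 3, pp. 566–579, 1984.
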